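\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathbf T}
\newcommand{\bH}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Inverse moment problem beyond the Coxeter case]{Inverse moment problem for non-Abelian double Bruhat cells beyond the Coxeter case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all non-Abelian double Bruhat cells in $GL_n$ whose elements are determined, up to diagonal conjugation, by the $p\times p$ corner of the resolvent. For these cells we solve the inverse problem by explicit quasideterminant formulas, valid over any ring and at every point of the cell, and we describe the moment sequences that occur. The Coxeter cells treated by Gekhtman form the case $p=1$.
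\end{abstract}

\maketitle

\section{Introduction}

A finite Jacobi matrix is encoded by one entry of its resolvent, the Weyl function, and is recovered from it by the determinantal formulas of the classical moment problem. Moser \cite{Mo} used this correspondence to integrate the open Toda lattice. Its version for Jacobi matrices with matrix entries goes back to Krein and Berezanskii, see \cite[Ch.~VII]{Be}.

Faybusovich and Gekhtman \cite{FG} extended the scalar formulas to elementary co-adjoint orbits. Gekhtman, Shapiro and Vainshtein \cite{GSV} extended them to the double Bruhat cells $G^{u,v}$ with Coxeter elements $u,v$. Building on \cite{GK}, Gekhtman \cite{Ge} then treated non-Abelian Coxeter cells. He showed that the factorization parameters of a generic element are monomials in quasideterminants of block Hankel matrices of moments.

One entry of the resolvent carries only $2n-1$ parameters, which is too few for larger cells. Two kinds of results are available for those. If the whole matrix is known, its factorization parameters are given by the Chamber Ansatz of Fomin and Zelevinsky \cite{FZ}, which Berenstein and Retakh \cite{BR} proved over skew fields. For band matrices a corner of the resolvent is enough, and mixed multiple orthogonal polynomials provide a Favard theorem and bidiagonal factorizations \cite{BFM1,BFM2}. This raises two questions. How large a corner does a given cell require, and how is the matrix recovered from it?

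We answer both questions for all $u$ and $v$. Call a permutation \emph{$p$-Coxeter} if each of its cycles meets $\{1,\dots,p\}$ and it cannot be shortened by conjugating with a permutation that fixes $1,\dots,p$. The $1$-Coxeter permutations are the Coxeter elements, and every permutation is $n$-Coxeter. We prove the following.
\begin{itemize}
\item For block matrices with complex blocks, the $p\times p$ corner of the resolvent determines the elements of $G^{u,v}$ up to block diagonal conjugation if and only if $u$ and $v$ are $p$-Coxeter. For all other pairs the generic solution set is infinite (Theorem \ref{class}).
\item For $p$-Coxeter pairs, over any ring, \emph{every} element of the cell is given by a closed formula in its moments. The factorization parameters along \emph{any} double reduced word are explicit monomials in quasideterminants of one mosaic Hankel matrix (Theorem \ref{main}). The entries of this matrix are twisted moments, obtained from the ordinary ones by matrix inversion.
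\item The moment sequences that arise are characterized by necessary and sufficient conditions (Theorem \ref{favard}).
\end{itemize}
To our knowledge, these statements are new in this generality even for scalar entries.

Several ingredients are adapted from earlier work. Proposition \ref{ansatz} is a form of the Chamber Ansatz of \cite{FZ,BR}. Lemma \ref{sort} is a type $A$ instance of He's reduction under partial conjugation \cite{He}, which is tied to Lusztig's $G$-stable pieces \cite{Lu}. We reprove both in the form we need. The basis of Section \ref{rows} generalizes Luenberger's canonical form \cite{Lue} and is close in spirit to the cross-sections of \cite{HL}. Taking each generating row from the inverse of its own Krylov matrix follows the twist of Muller and Speyer \cite{MS}. The proof of Theorem \ref{favard} uses the shift realization of linear systems theory \cite{HK}.

In Section 3 we discuss factorizations and the combinatorics of $p$-Coxeter elements. Section 4 contains the main theorems and their proofs. In Section 5 we apply them to non-Abelian Toda flows and their B\"acklund--Darboux transformations.

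\section{Preliminaries}

All matrices have entries in an associative ring $R$ with $1\neq0$. When $R=\mathrm{Mat}_m(\mathbb C)$, which is the setting of \cite{Ge}, we speak of \emph{the matrix case}. We write $[r]=\{1,\dots,r\}$ and denote the standard columns and rows by $e_j$ and $e_j^T$.

Let $\B_+$ and $\B_-$ be the groups of upper and lower triangular $n\times n$ matrices with invertible diagonal entries. Put $\TT=\B_+\cap\B_-$, and let $\TT_p\subset\TT$ consist of the matrices whose first $p$ diagonal entries equal $1$. For $w\in S_n$, let $\ell(w)$ be its length and $\bar w$ the matrix with $\bar we_j=e_{w(j)}$. As usual, $s_i=(i,i+1)$.

A row or a column \emph{has lead $j$} if its first $j-1$ entries vanish and its $j$th entry is invertible. Right multiplication by $\B_+$ preserves the lead of a row. A matrix lies in $\bar w\B_+$ if and only if its $j$th row has lead $w^{-1}(j)$ for all $j$. It lies in $\B_-\bar w$ if and only if its $j$th column has lead $w(j)$ for all $j$. Transposition, with $R$ replaced by the opposite ring, turns each statement about rows and $\B_+$ into one about columns and $\B_-$. We use such transposed statements freely.

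The \emph{trailing submatrices} of $A$ are $A_{[k,n]}=(a_{ij})_{i,j=k}^n$. Let
\[
\delta_k(A)=a_{kk}-(a_{kj})_{j>k}\,\bigl(A_{[k+1,n]}\bigr)^{-1}(a_{ik})_{i>k}
\]
be the quasideterminant \cite{GGRW} of $A_{[k,n]}$ at its upper left corner. The next lemma is the usual Gauss decomposition.

\begin{lem}\label{gauss}
A matrix $A$ lies in $\B_+\B_-$ if and only if all its trailing submatrices are invertible. If $A=UL$ with $U\in\B_+$ and $L\in\B_-$, then $\delta_k(A)=U_{kk}L_{kk}$. There is exactly one such decomposition with unipotent $U$.
\end{lem}

\begin{lem}\label{bruhat}
Let $\ell(xy)=\ell(x)+\ell(y)$, $A\in\B_+\bar x\B_+$ and $A'\in\B_+\bar y\B_+$. Then $AA'\in\B_+\overline{xy}\B_+$. If $\Phi\in\B_+$ and $\Phi AA'\in\overline{xy}\B_+$, then $\Phi A\in\bar x\B_+$.
\end{lem}

\begin{proof}
Write $A=b_1\bar xb_2$ and $A'=b_3\bar yb_4$. Proceeding one superdiagonal at a time, factor $b_2b_3=b'b''$ in $\B_+$ so that, for $k<l$, we have $b'_{kl}=0$ if $x(k)>x(l)$ and $b''_{kl}=0$ otherwise. Then $\bar xb'\bar x^{-1}\in\B_+$. Since the lengths add, $\bar y^{-1}b''\bar y\in\B_+$ as well. With $b=b_1\bar xb'\bar x^{-1}$ we get $A\in b\bar x\B_+$ and $AA'\in b\,\overline{xy}\B_+$.

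The assumption on $\Phi$ now says that $(\Phi b)_{kl}=0$ for every inversion $k<l$ of $(xy)^{-1}$. These include all inversions of $x^{-1}$, so $\Phi b\bar x\in\bar x\B_+$.
\end{proof}

\section{Non-Abelian $p$-Coxeter double Bruhat cells}

\subsection{}
For $u,v\in S_n$ put $G^{u,v}=\B_+\bar u\B_+\cap\B_-\bar v\B_-$. For invertible $c\in R$, the elementary matrices
\[
E_i^-(c)=\one+e_{i+1}c\,e_i^T,\qquad E_i^+(c)=\one+e_ic\,e_{i+1}^T
\]
belong to $G^{s_i,1}$ and $G^{1,s_i}$ respectively.

A \emph{scheme} for $(u,v)$ is a shuffle of a reduced word for $u$ (the \emph{lower} positions), a reduced word for $v$ (the \emph{upper} positions) and one extra symbol, whose position we call $r_0$. Its length is $N=\ell(u)+\ell(v)+1$. A \emph{factorization} along the scheme is a product
\begin{equation}\label{fact}
X=Z_1\cdots Z_N .
\end{equation}
Here $Z_{r_0}=\diag(d_1,\dots,d_n)$, and $Z_r$ is $E_i^-(c_r)$ or $E_i^+(c_r)$ if position $r$ carries the lower or upper letter $i$. All the parameters $c_r,d_k$ are invertible. By Lemma \ref{bruhat}, such a product lies in $G^{u,v}$. Denote by $u_r$ the product of the lower letters in positions $\le r$, and by $v_r$ the product of the upper letters in positions $>r$.

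A \emph{frame} for $X\in G^{u,v}$ is a pair $\Phi\in\B_+$, $\Psi\in\B_-$ with $\Phi X\in\bar u\B_+$ and $X\Psi\in\B_-\bar v$. Given a frame, let $t\in\TT$ be the diagonal part of $\Phi$ and put
\[
X^\circ=tXt^{-1},\qquad Y=\Phi\Psi,\qquad Y'=\Phi X\Psi .
\]
Given also a scheme, put
\[
Y_r=\bar u_r^{-1}Y'\bar v_r^{-1},\qquad \Delta_{r,k}=\delta_k(Y_r),\qquad \nabla_k=\delta_k(Y).
\]
Define monomials $\alpha_{r,k}$ in these quasideterminants by
\begin{equation}\label{alpha}
\begin{gathered}
\alpha_{0,k}=1,\qquad \alpha_{N,k}=\Delta_{N,k}\nabla_k^{-1},\\
\alpha_{r,k}=\alpha_{r-1,k}\quad(r\text{ upper}),\qquad
\alpha_{r,k}=\Delta_{r,k}\Delta_{r-1,k}^{-1}\alpha_{r-1,k}\quad(r\text{ lower}).
\end{gathered}
\end{equation}
These rules are applied starting from $r=0$ for $r<r_0$, and starting from $r=N$ for $r\ge r_0$.

\begin{prop}\label{ansatz}
{\rm(i)} If $Y=UL$ with $U\in\B_+$ unipotent and $L\in\B_-$, then
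\begin{equation}\label{closed}
X^\circ=U^{-1}Y'Y^{-1}U .
\end{equation}

{\rm(ii)} $X$ has a factorization along a given scheme if and only if all trailing submatrices of $Y_0,\dots,Y_N$ are invertible. In this case the parameters of $X^\circ$ are
\begin{equation}\label{params}
\begin{aligned}
c_r&=\alpha_{r-1,i+1}^{-1}\,\alpha_{r,i}&&\text{for a lower letter $i$},\\
c_r&=\alpha_{r,i}^{-1}\,\Delta_{r-1,i}\,\Delta_{r,i+1}^{-1}\,\alpha_{r,i+1}&&\text{for an upper letter $i$},\\
d_k&=\alpha_{r_0-1,k}^{-1}\,\alpha_{r_0,k}.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
The pair $(\Phi t^{-1},t\Psi)$ is a frame for $X^\circ$ with the same $Y$ and $Y'$, so we may assume that $t=\one$. Then $U=\Phi$, and (i) follows.

Suppose that \eqref{fact} holds. By Lemma \ref{bruhat} and its transpose,
\[
\Phi_r=\bar u_r^{-1}\Phi Z_1\cdots Z_r\in\B_+,\qquad
\Psi_r=Z_{r+1}\cdots Z_N\Psi\bar v_r^{-1}\in\B_- .
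\]
Since $Y_r=\Phi_r\Psi_r$, the trailing submatrices of $Y_r$ are invertible and $\Delta_{r,k}=(\Phi_r)_{kk}(\Psi_r)_{kk}$. Passing an upper position does not change the diagonal of $\Phi_r$, and passing a lower one does not change the diagonal of $\Psi_r$. Also $\Phi_0=\Phi$ is unipotent and $(\Psi_N)_{kk}=\nabla_k$. Hence $(\Phi_r)_{kk}=\alpha_{r,k}$. Formulas \eqref{params} now follow by comparing the $(i,i)$ entries in the first two, and the $(k,k)$ entries in the third, of the relations
\[
\Phi_r=\bar s_i\Phi_{r-1}E_i^-(c_r),\qquad
\Psi_{r-1}=E_i^+(c_r)\Psi_r\bar s_i,\qquad
\Phi_{r_0}=\Phi_{r_0-1}Z_{r_0}.
\]

Conversely, suppose that $Y_r=\Phi_r\Psi_r$ with $\Phi_r\in\B_+$ and $\Psi_r\in\B_-$ for all $r$. We may take $\Phi_0=\Phi$ and $\Phi_N=\bar u^{-1}\Phi X$. Then $X$ is the product of the matrices
\[
(\bar u_{r-1}\Phi_{r-1})^{-1}\bar u_r\Phi_r=\Psi_{r-1}\bar v_{r-1}(\Psi_r\bar v_r)^{-1},\qquad r\in[N].
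\]
The $r$th of them lies in $G^{s_i,1}$, $G^{1,s_i}$ or $\TT$, according to the symbol in position $r$. An element of $\B_+\bar s_i\B_+$ has only one nonzero entry below the diagonal. This entry is in position $(i+1,i)$ and is invertible. So every element of $G^{s_i,1}$ is $E_i^-(c)$ times an element of $\TT$, and similarly for $G^{1,s_i}$. Moving all diagonal factors to position $r_0$ gives \eqref{fact}.
\end{proof}

\subsection{}
Fix $p\in[n]$, and let $W_p\subset S_n$ be the pointwise stabilizer of $[p]$. A permutation is \emph{$p$-Coxeter} if all its cycles meet $[p]$ and it has minimal length in its $W_p$-conjugacy class. This property is preserved by taking inverses. If all cycles of $w$ meet $[p]$, define
\begin{equation}\label{tau}
\tau(j)=\min\{a\ge1: w^a(j)\le p\},\qquad \rho(j)=w^{\tau(j)}(j).
\end{equation}
Every element of $[n]$ is then uniquely of the form $w^a(i)$ with $i\in[p]$ and $0\le a<\tau(i)$.

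A \emph{shift} is a passage from $w$ to $s_kws_k$, where $k>p$ and $\ell(s_kw)<\ell(w)$. It either preserves the length or lowers it by $2$. We call $w$ \emph{sorted} if $w^{-1}$ is increasing on $[p+1,n]$ and $w^{-1}(k)<k$ for all $k>p$. All cycles of a sorted permutation meet $[p]$.

\begin{lem}\label{sort}
Every permutation can be taken by shifts to one that is sorted or preserves $[q]$ for some $p\le q<n$. A $W_p$-conjugacy class of permutations whose cycles all meet $[p]$ contains exactly one sorted element.
\end{lem}

\begin{proof}
Suppose that for some $q\ge p$ we have $w^{-1}(k)=\min w^{-1}([k,n])<k$ for all $p<k\le q$. This holds trivially for $q=p$. If $q=n$, or if $w$ preserves $[q]$, we are done. Otherwise the minimum of $w^{-1}$ on $[q+1,n]$ is at most $q$. Let it be attained at $k$. If $k=q+1$, increase $q$. If $k>q+1$, then $w^{-1}(k-1)>w^{-1}(k)$, so conjugation by $s_{k-1}$ is a shift. It preserves our assumption and replaces $k$ by $k-1$. Thus the process terminates.

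If all cycles meet $[p]$, no set $[q]$ with $p\le q<n$ is preserved, so the result is sorted. For a sorted $w$, the numbers $w^a(i)$ with $i\in[p]$, $0\le a<\tau(i)$ are ordered lexicographically in $(a,i)$. Hence $w$ is determined by the values of $\tau$ and $\rho$ on $[p]$, and these are invariants of the class.
\end{proof}

\begin{lem}\label{cross}
Suppose that all cycles of $w$ meet $[p]$. Then $w$ is $p$-Coxeter if and only if, for all $j\ne l$, the sequence
\begin{equation}\label{seq}
w^a(j)-w^a(l),\qquad 0\le a\le\min(\tau(j),\tau(l)),
\end{equation}
changes sign at most once.
\end{lem}

\begin{proof}
Call a pair $\{j,l\}$ \emph{initial} if it meets $[p]$. Apply $w^{-1}$ to an arbitrary pair until it becomes initial. This shows that every pair is uniquely of the form $\{w^a(j),w^a(l)\}$ with $\{j,l\}$ initial and $0\le a<\min(\tau(j),\tau(l))$. It is therefore enough to test the condition on initial pairs, and $\ell(w)$ is the total number of sign changes over all initial pairs.

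For an initial pair, at each end of \eqref{seq} one of the two numbers lies in $[p]$. So the first and last signs do not change if we replace $w,j,l$ by $zwz^{-1},z(j),z(l)$ with $z\in W_p$. The number of initial pairs with an odd number of sign changes is thus an invariant of the class. It is a lower bound for the length, attained exactly when the condition holds. The sorted element satisfies the condition, because for it the sign can change only at the last step.
\end{proof}

\begin{rem}
(i) The $1$-Coxeter permutations are the $n$-cycles of length $n-1$, that is, the Coxeter elements.

(ii) By Lemma \ref{cross}, a $p$-Coxeter permutation is $q$-Coxeter for all $q\geq p$. Every permutation is $n$-Coxeter.

(iii) Let $u(k)=k+p$ for $k\le n-p$, and $u(n+1-i)=i$ for $i\le p$. Then $u$ is sorted, and $G^{u,u^{-1}}$ consists of band matrices with $p$ diagonals on each side of the main one.
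\end{rem}

\subsection{Example}\label{ex}
Let $n=5$, $p=2$, $v=(1\,3\,5)(2\,4)$ and $u^{-1}=(1\,4\,5)(2\,3)$. The permutation $v$ is sorted and $u^{-1}=s_3vs_3$. Both have length $7$, so $u$ and $v$ are $2$-Coxeter. For $u^{-1}$ we find $\tau=(3,2,1,2,1)$ and $\rho=(1,2,2,1,1)$.

Let $F_k$ be the span of $e_1,\dots,e_k$. For $X\in G^{u,v}$ one has
\[
F_3=(F_2+XF_2)\cap(F_2+X^{-1}F_2).
\]
Here the flag is recovered through an intersection, whereas in the Coxeter case it grows by one Krylov vector at a time. For this reason we do not use the orthogonalization method of \cite{GSV,Ge}.

\section{Inverse problem}

\subsection{}
Let $J=[e_1,\dots,e_p]$. The \emph{Weyl function} and the \emph{moments} of $X$ are defined by
\[
M(\lambda)=J^T(\lambda-X)^{-1}J=\sum_{a\ge0}\lambda^{-a-1}h_a,\qquad h_a=J^TX^aJ\in\mathrm{Mat}_p(R).
\]
They do not change when $X$ is conjugated by $\TT_p$. The result we extend is the following.

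\begin{thm}[{\cite[Theorem 4.2]{Ge}}]\label{gekh}
In the matrix case, let $p=1$ and let $u,v$ be Coxeter elements. Factor a generic $X\in G^{u,v}$ into lower, diagonal and upper factors, in this order. Up to conjugation by $\TT_1$, its parameters are noncommutative monomials in corner quasideterminants of block Hankel matrices with entries $e_1^TX^ae_1$, $a\in\mathbb Z$.
\end{thm}

Our first theorem says exactly when the inverse problem has a unique solution.

\begin{thm}\label{class}
In the matrix case, the following are equivalent for $u,v\in S_n$ and $p\in[n]$:
\begin{enumerate}
\item[(a)] $u$ and $v$ are $p$-Coxeter;
\item[(b)] any two elements of $G^{u,v}$ with the same Weyl function are $\TT_p$-conjugate;
\item[(c)] a generic element of $G^{u,v}$ shares its Weyl function with only finitely many $\TT_p$-orbits in $G^{u,v}$.
\end{enumerate}
The implication {\rm(a)}$\Rightarrow${\rm(b)} holds over any ring.
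\end{thm}

From now until Section \ref{nec}, $u$ and $v$ are $p$-Coxeter and $R$ is arbitrary. Put $\pi=u^{-1}$. Let $\tau,\rho$ be the functions \eqref{tau} for $\pi$, and let $\tau',\rho'$ be those for $v$. For $i,j\in[p]$ define
\[
K_i=[e_1,\dots,e_i,f_{i+1},\dots,f_n],\qquad f_l=X^{\tau(l)}e_{\rho(l)} .
\]
Let $O_j$ be the matrix whose $l$th row is $e_l^T$ for $l\le j$ and $e_{\rho'(l)}^TX^{\tau'(l)}$ for $l>j$. Every entry of the $n\times n$ matrix
\[
\HH_{ij}^{(a)}=O_jX^aK_i
\]
is an entry of a moment, in a position that depends only on $u$ and $v$. The \emph{twisted moments} are
\begin{equation}\label{twist}
g_{ij}^{(a)}=e_i^T\bigl(\HH_{ij}^{(0)}\bigr)^{-1}\HH_{ij}^{(a)}\bigl(\HH_{ij}^{(0)}\bigr)^{-1}e_j,\qquad i,j\in[p],\quad a\ge0 .
\end{equation}
We arrange them into two $n\times n$ matrices:
\begin{equation}\label{Y}
Y_{\pi^a(i),\,v^b(j)}=g_{ij}^{(a+b)},\qquad Y'_{\pi^a(i),\,v^b(j)}=g_{ij}^{(a+b+1)},
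\end{equation}
where $0\le a<\tau(i)$ and $0\le b<\tau'(j)$. Up to the order of rows and columns, each of them is a mosaic of $p^2$ rectangular Hankel blocks.

\begin{thm}\label{main}
For every $X\in G^{u,v}$, the matrices $\HH_{ij}^{(0)}$ are invertible and $Y\in\B_+\B_-$. The matrix $X^\circ$ defined by \eqref{closed} and \eqref{Y} is $\TT_p$-conjugate to $X$.

For any scheme, $X$ has a factorization if and only if all trailing submatrices of $Y_0,\dots,Y_N$ are invertible, and then the parameters of $X^\circ$ are given by \eqref{params}. If the lower letters precede position $r_0$ and the upper letters follow it, these formulas read
\begin{equation}\label{four}
\begin{aligned}
c_r&=\Delta_{0,i+1}\,\Delta_{r-1,i+1}^{-1}\,\Delta_{r,i}\,\Delta_{0,i}^{-1}&&(r<r_0),\\
d_k&=\Delta_{0,k}\,\Delta_{r_0,k}^{-1}\,\omega_k,\\
c_r&=\omega_i^{-1}\,\Delta_{r-1,i}\,\Delta_{r,i+1}^{-1}\,\omega_{i+1}&&(r>r_0).
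\end{aligned}
\end{equation}
Here $i$ is the letter in position $r$, $\omega_k=\Delta_{N,k}$ for $k\le p$, and $\omega_k=1$ for $k>p$.
\end{thm}

In Example \ref{ex} we have $K_1=[e_1,X^2e_2,Xe_2,X^2e_1,Xe_1]$, and $K_2$ is obtained by replacing the second column with $e_2$. Writing $g^a_{ij}$ for $g^{(a)}_{ij}$,
\[
Y=\begin{pmatrix}
g^0_{11}&g^0_{12}&g^1_{11}&g^1_{12}&g^2_{11}\\
g^0_{21}&g^0_{22}&g^1_{21}&g^1_{22}&g^2_{21}\\
g^1_{21}&g^1_{22}&g^2_{21}&g^2_{22}&g^3_{21}\\
g^1_{11}&g^1_{12}&g^2_{11}&g^2_{12}&g^3_{11}\\
g^2_{11}&g^2_{12}&g^3_{11}&g^3_{12}&g^4_{11}
\end{pmatrix}.
\]

Next we describe the admissible data. For any sequence $(h_a)_{a\ge0}$ in $\mathrm{Mat}_p(R)$, put $\bH^{(c)}=(h_{a+b+c})_{a,b\ge0}$ and $\bH=\bH^{(0)}$. Let $\HH$ be the $n\times n$ submatrix of $\bH$ that equals $\HH_{pp}^{(0)}$ when the $h_a$ are moments.

A sequence $(y_0,y_1,\dots)$ of rows of length $p$ has \emph{shape $(\pi,i)$} if $y_0$ has lead $i$, $y_a=0$ for $0<a<\tau(i)$, and $y_{\tau(i)}$ has lead $\rho(i)$. Sequences of columns of shape $(v,j)$ are defined in the same way, using $\tau'$ and $\rho'$.

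\begin{thm}\label{favard}
A sequence $(h_a)_{a\ge0}$ is the moment sequence of an element of $G^{u,v}$ if and only if the following conditions hold.
\begin{enumerate}
\item $h_0=\one$, the matrix $\HH$ is invertible, and every column of $\bH$ is a right linear combination of the $n$ columns that meet $\HH$.
\item For $i,j\in[p]$ there are finitely supported rows $\xi_i$ and columns $\eta_j$ such that $\xi_i\bH$ has shape $(\pi,i)$ and $\bH\eta_j$ has shape $(v,j)$.
\item For one, or equivalently every, choice in {\rm(2)}, the $n\times n$ matrix with entry $\xi_i\bH^{(a+b)}\eta_j$ in position $(\pi^a(i),v^b(j))$ has invertible trailing submatrices. Here $a$ and $b$ range as in \eqref{Y}.
\end{enumerate}
\end{thm}

\subsection{}\label{rows}
The proofs rest on frames generated by $p$ rows and $p$ columns. Let $X\in\B_+\bar u\B_+$. We say that a row $\varphi$ \emph{follows $j$ for $s$ steps} if $\varphi X^a$ has lead $\pi^a(j)$ for $0\le a\le s$. It is \emph{adapted} to $i\in[p]$ if it follows $i$ for $\tau(i)$ steps. In that case $(\varphi X^aJ)_{a\ge0}$ has shape $(\pi,i)$.

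\begin{lem}\label{exist}
For every $j\in[n]$ and $s\le\tau(j)$, some row follows $j$ for $s$ steps.
\end{lem}

\begin{proof}
We use induction on $s$. For $s=0$ take $e_j^T$. Suppose that the claim holds for $s$, and that $\tau(j)>s$. Let $\varphi$ follow $j$ for $s$ steps. Write $X=b\bar ub'$ with $b,b'\in\B_+$, and put $j^*=\pi^s(j)$. The row $\varphi X^sb$ has lead $j^*$. Call $k$ \emph{bad} if $k>j^*$ and $\pi(k)<\pi(j^*)$.

Let $k$ be bad and $l=\pi^{-s}(k)$. We claim that
\begin{equation}\label{above}
\pi^a(l)>\pi^a(j),\qquad 0\le a\le s .
\end{equation}
If not, take the largest $a<s$ for which this fails. Then $\pi^{a'}(l)>\pi^{a'}(j)>p$ for $a<a'\le s$. So the sequence \eqref{seq} for the pair $\pi^a(l),\pi^a(j)$ continues for at least $s+1-a$ steps. It is negative at the start, positive after $s-a$ steps, and negative one step later. This contradicts Lemma \ref{cross}.

By \eqref{above} we have $\tau(l)>s$, so some row $\chi$ follows $l$ for $s$ steps. Again by \eqref{above}, adding a left multiple of $\chi$ to $\varphi$ does not change the leads of $\varphi,\varphi X,\dots,\varphi X^s$. Moreover, $\chi X^sb$ has lead $k$. Treating the bad $k$ in increasing order, we can thus make all bad entries of $\varphi X^sb$ vanish.

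Right multiplication by $\bar u$ moves the entry in position $k$ to position $\pi(k)$. Hence $\varphi X^sb\bar u$ now has lead $\pi(j^*)$, and so does $\varphi X^{s+1}$.
\end{proof}

Write $l\prec j$ if $(\tau(l),\rho(l))$ precedes $(\tau(j),\rho(j))$ lexicographically. This is a total order on $[n]$, since $j=\pi^{-\tau(j)}(\rho(j))$.

The next lemma is stated for arbitrary matrices $A$ and $B$ of sizes $n\times n$ and $n\times p$. In it, $f_l$ and $K_i$ are formed with $A$ in place of $X$ and the columns of $B$ in place of $e_1,\dots,e_p$.

\begin{lem}\label{triang}
For each $i\in[p]$, let $\varphi_i$ be a row such that $(\varphi_iA^aB)_{a\ge0}$ has shape $(\pi,i)$. Let $\Phi$ be the matrix with rows
\begin{equation}\label{Phi}
\varphi_{\pi^a(i)}=\varphi_iA^a,\qquad 0\le a<\tau(i).
\end{equation}
Then $\Phi B=Jb$, where $b$ is upper triangular with invertible diagonal entries. Furthermore,
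\begin{equation}\label{pair}
\varphi_jf_l=0\ \text{ for } l\prec j,\qquad \varphi_jf_j\ \text{ is invertible},
\end{equation}
and $\Phi K_i$ is invertible for every $i\in[p]$.
\end{lem}

\begin{proof}
If $j=\pi^a(i)$ with $0\le a<\tau(i)$, then $\tau(j)=\tau(i)-a$ and $\rho(j)=\rho(i)$. By the definition of shape, $\varphi_jB$ has lead $j$ for $j\le p$ and vanishes for $j>p$. Likewise, $\varphi_jA^sB$ vanishes for $0<s<\tau(j)$ and has lead $\rho(j)$ for $s=\tau(j)$. This gives the first two claims.

It follows that $\Phi K_i$ is block upper triangular. Its diagonal blocks are the leading $i\times i$ block of $b$ and the matrix $(\varphi_jf_l)_{j,l>i}$. The latter is triangular with respect to $\prec$, with invertible diagonal entries.
\end{proof}

\begin{lem}\label{detect}
Let $X\in\B_+\bar u\B_+$ and $i\in[p]$. Then $K_i$ is invertible, and the row $e_i^TK_i^{-1}$ is adapted to $i$. So is every row $\varphi$ for which $(\varphi X^aJ)_{a\ge0}$ has shape $(\pi,i)$.
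\end{lem}

\begin{proof}
Choose adapted rows $\varphi_1,\dots,\varphi_p$ by Lemma \ref{exist}, and form $\Phi$ by \eqref{Phi} with $A=X$ and $B=J$. Each $\varphi_j$ follows $j$ for $\tau(j)$ steps. In particular $\Phi\in\B_+$, so $K_i$ is invertible by Lemma \ref{triang}.

Let $\varphi$ be a row of either kind named in the statement. In both cases $\varphi$ has lead $i$, and
\begin{equation}\label{vanish}
\varphi f_j=0\quad\text{whenever } j>i \text{ and } j\prec i .
\end{equation}
Expand $\varphi=\sum_j\gamma_j\varphi_j$. Then $\gamma_j=0$ for $j<i$, and $\gamma_i$ is invertible. Let $j$ be the $\prec$-smallest index with $\gamma_j\ne0$. By \eqref{pair}, $\varphi f_j=\gamma_j\varphi_jf_j\ne0$, so \eqref{vanish} forces $j=i$.

Thus every other index $j$ with $\gamma_j\neq0$ satisfies $j>i$ and $j\succ i$. For such $j$ we have $\tau(j)\ge\tau(i)$, and $\pi^a(j)-\pi^a(i)$ is positive for $a=0$ and for $a=\tau(i)$. By Lemma \ref{cross}, it is positive for all $a$ in between. Hence $\varphi X^a$ has lead $\pi^a(i)$ for $0\le a\le\tau(i)$.
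\end{proof}

\subsection{}
We can now prove Theorem \ref{main}. By Lemma \ref{detect} and its transpose, $K_i$ and $O_j$ are invertible, and hence so is $\HH_{ij}^{(0)}$. Put $\varphi_i=e_i^TK_i^{-1}$ and $\psi_j=O_j^{-1}e_j$. Then \eqref{twist} becomes
\[
g_{ij}^{(a)}=\varphi_iX^a\psi_j .
\]
Let $\Phi$ have the rows $\varphi_{\pi^a(i)}=\varphi_iX^a$, and let $\Psi$ have the columns $\psi_{v^b(j)}=X^b\psi_j$. Since the $\varphi_i$ are adapted, the $k$th rows of $\Phi$ and $\Phi X$ have leads $k$ and $u^{-1}(k)$. Similarly, the $k$th columns of $\Psi$ and $X\Psi$ have leads $k$ and $v(k)$. So $(\Phi,\Psi)$ is a frame, and the matrices \eqref{Y} equal $\Phi\Psi$ and $\Phi X\Psi$.

For $k\le p$ we have $\Phi_{kk}=\Psi_{kk}=1$, so $t\in\TT_p$. All assertions except \eqref{four} now follow from Proposition \ref{ansatz}.

For the scheme in \eqref{four}, the rules \eqref{alpha} give $\alpha_{r,k}=\Delta_{r,k}\Delta_{0,k}^{-1}$ for $r<r_0$ and $\alpha_{r,k}=\Delta_{N,k}\nabla_k^{-1}$ for $r\ge r_0$. Also $Y_{r_0-1}=Y_{r_0}$. If $k\le p$, then $\nabla_k=1$. If $k>p$, then $\bar u^{-1}\Phi X$ and $\Phi$ have the same $k$th row, so $\Delta_{N,k}=\nabla_k$. Thus $\Delta_{N,k}\nabla_k^{-1}=\omega_k$, and \eqref{params} becomes \eqref{four}. \qed

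\begin{rem}
(i) The twisted moments depend only on $\HH^{(0)}_{ij}$ and $\HH^{(1)}_{ij}$, since
\[
\sum_{a\ge0}\lambda^{-a-1}g_{ij}^{(a)}=e_i^T\bigl(\lambda\HH_{ij}^{(0)}-\HH_{ij}^{(1)}\bigr)^{-1}e_j .
\]

(ii) The matrices $K_i$ involve only $u$, and the matrices $O_j$ only $v$. If $u$ is $p$-Coxeter and $v$ is $q$-Coxeter, the same proof recovers $X$ by \eqref{closed} and \eqref{params} from the $q\times p$ corner of the resolvent.

(iii) For $p=1$ the twist can be avoided. Let $w_0$ be the longest permutation. Then $X^\dagger=\bar w_0X\bar w_0$ also lies in a Coxeter cell. If $\varphi$ is adapted for $X^\dagger$, then some $\varphi(X^\dagger)^{a_0}$ has lead $n$, so $e_n^T(X^\dagger)^{-a_0}$ is adapted too. The same holds for a column $(X^\dagger)^{-b_0}e_n$. For the frame generated by these two vectors, $Y$ and $Y'$ are reordered Hankel matrices with entries $e_1^TX^ae_1$. Proposition \ref{ansatz} for $X^\dagger$ then expresses the parameters of $X$, up to $\TT_1$, through quasideterminants of the untwisted moments, as in Theorem \ref{gekh}.
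\end{rem}

\subsection{}
We turn to Theorem \ref{favard}. Suppose first that $h_a=J^TX^aJ$ with $X\in G^{u,v}$. Put $\mathbf K=[J,XJ,X^2J,\dots]$, and let $\mathbf O$ be the block column with blocks $J^TX^a$. Then $\bH^{(c)}=\mathbf OX^c\mathbf K$.

The invertible matrices $K_p$ and $O_p$ are submatrices of $\mathbf K$ and $\mathbf O$, which gives (1). It also shows that every row has the form $\xi\mathbf O$ and every column has the form $\mathbf K\eta$. So Lemma \ref{exist} and its transpose give (2). For any choice in (2), the vectors $\xi_i\mathbf O$ and $\mathbf K\eta_j$ are adapted by Lemma \ref{detect}, and therefore generate a frame $(\Phi,\Psi)$. The matrix in (3) is $\Phi\Psi$, which gives (3).

Conversely, assume (1), (2), and (3) for one choice. By (1), the right module spanned by the columns of $\bH$ is free on the $n$ columns that meet $\HH$. Identify it with $R^n$ by this basis. Deleting the first $p$ entries of a column defines an endomorphism $A$ of this module. Let $B$ consist of the first $p$ columns of $\bH$, and let $C$ be the map that takes the first $p$ entries. Then $h_a=CA^aB$. The matrices $K_p$ and $O_p$ formed from $A,B,C$ equal $\one$ and $\HH$.

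Form $\mathbf K$ and $\mathbf O$ from $A,B,C$, and put $\varphi_i=\xi_i\mathbf O$ and $\psi_j=\mathbf K\eta_j$. By (2), Lemma \ref{triang} and its transpose apply. They yield invertible matrices $\Phi$ and $\Psi$ with
\[
\Phi B=Jb,\qquad C\Psi=b'J^T,
\]
where $b$ is upper and $b'$ is lower triangular, both with invertible diagonal entries.

Consider the $j$th row of $\Phi A\Phi^{-1}$. If $\pi(j)>p$, it equals $e_{\pi(j)}^T$. If $\pi(j)\le p$, its first $p$ entries form the row $\varphi_jABb^{-1}$, which has lead $\pi(j)$. Hence $\Phi A\Phi^{-1}\in\bar u\B_+$. In the same way, $\Psi^{-1}A\Psi\in\B_-\bar v$.

By (3), $\Phi\Psi=UL$ with $U\in\B_+$ and $L\in\B_-$. Put $S=U^{-1}\Phi=L\Psi^{-1}$. Then
\[
X=SAS^{-1}=U^{-1}(\Phi A\Phi^{-1})U=L(\Psi^{-1}A\Psi)L^{-1}\in G^{u,v}.
\]
Moreover, $SB=J\beta$ and $CS^{-1}=\beta'J^T$, where $\beta$ is upper and $\beta'$ is lower triangular, both with invertible diagonal entries. Since $\beta'\beta=CB=\one$, the matrix $\beta$ is diagonal and $h_a=\beta^{-1}J^TX^aJ\beta$. Conjugating $X$ by $\diag(\beta,\one)\in\TT$ gives an element of $G^{u,v}$ with moments $h_a$. \qed

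\subsection{}\label{nec}
It remains to prove Theorem \ref{class}. Theorem \ref{main} gives (a)$\Rightarrow$(b) over any ring, and (b)$\Rightarrow$(c) is clear. For the last implication we work in the matrix case, with arbitrary $u$ and $v$.

\begin{lem}\label{dense}
The variety $G^{u,v}$ is irreducible. For every scheme, \eqref{fact} is an isomorphism from the space of parameters onto a dense open subset of $G^{u,v}$.
\end{lem}

\begin{proof}
The map $X\mapsto(X\B_+,X\B_-)$ makes $G^{u,v}$ a principal $\TT$-bundle over an open subset of $\B_+\bar u\B_+/\B_+\times\B_-\bar v\B_-/\B_-$. The group $\TT$ and both factors are irreducible, so $G^{u,v}$ is irreducible. The second claim is Theorem \ref{main} for $p=n$: in that case $\TT_n$ is trivial, and $Y,Y'$ are regular functions of $X$.
\end{proof}

\begin{lem}\label{shift}
Let $u'=s_kus_k$ be obtained from $u$ by a shift that preserves the length. Then there is a birational map $G^{u,v}\dashrightarrow G^{u',v}$ that preserves the Weyl function and commutes with conjugation by $\TT$.
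\end{lem}

\begin{proof}
Take a scheme for $(u,v)$ that begins with the lower letter $k$. Moving this letter to the end gives a scheme for $(u',v)$. By Lemma \ref{dense}, the map $E_k^-(c)X'\mapsto X'E_k^-(c)$ is birational, and it clearly commutes with conjugation by $\TT$. It is a conjugation by $E_k^-(c)$ with $k>p$, so it preserves the moments.
\end{proof}

Suppose that (a) fails. Transposing if necessary, we may assume that $u$ is not $p$-Coxeter. We show that the cell has the following property, which contradicts (c).

\smallskip
$(*)$ \emph{There is a $\TT$-invariant rational function $F$ on $G^{u,v}$ such that, through a generic point, there passes an irreducible curve on which $M$ is constant and $F$ is not.}
\smallskip

By Lemma \ref{shift}, property $(*)$ is not affected by shifts that preserve the length. Apply to $u$ the shifts of Lemma \ref{sort}. If none of them lowers the length, the result cannot be sorted, since $u$ would then be $p$-Coxeter. So we may assume that one of two cases occurs.

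\emph{Case 1: $u$ preserves $[q]$ for some $p\le q<n$.} Then $X$ is block upper triangular, and $M$ depends only on its leading $q\times q$ block. Take the curve $X\diag(1,\dots,1,z)$, $z\in\mathbb C^*$, and let $F$ be the determinant of $X$ as a complex matrix.

\emph{Case 2: $\ell(s_kus_k)=\ell(u)-2$ for some $k>p$.} Some scheme begins and ends with the lower letter $k$, so a generic element is $X=E_k^-(c)X'E_k^-(c')$. By Lemma \ref{dense}, $F=\det(c'c^{-1})$ is a rational function of $X$. It is $\TT$-invariant, because conjugation by $t\in\TT$ multiplies both $c$ and $c'$ by $t_{k+1}$ on the left and by $t_k^{-1}$ on the right. The matrices
\[
X_z=E_k^-(-zc)\,X\,E_k^-(zc)=E_k^-\bigl((1-z)c\bigr)\,X'\,E_k^-(c'+zc)
\]
have the same Weyl function as $X$, and they lie in $G^{u,v}$ for all but finitely many $z\in\mathbb C$. The function $F(X_z)=(1-z)^{-m}\det(c'c^{-1}+z)$ has a pole at $z=1$ whenever $c+c'$ is invertible. Hence it is not constant for generic $X$.

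This proves $(*)$ and completes the proof of Theorem \ref{class}. \qed

\section{Non-Abelian Toda flows}

\subsection{}
In this section we stay in the matrix case, and $u,v$ are $p$-Coxeter. The non-Abelian Toda hierarchy consists of the equations
\begin{equation}\label{lax}
\dot X=[X,(X^k)_{\le0}],\qquad k\ge1,
\end{equation}
where $A_{\le0}$ is the block lower triangular part of $A$, diagonal included.

We recall the factorization method \cite{Sy}. For small $s$, write $\exp(sX_0^k)=b_-b_+$ with $b_\pm\in\B_\pm$ and $b_+$ unipotent. Then the solution with $X(0)=X_0$ is
\[
X(s)=b_-^{-1}X_0b_-=b_+X_0b_+^{-1}.
\]
In particular, the flows preserve $G^{u,v}$. They commute with conjugation by $\TT_p$, so we may assume that $X_0=X_0^\circ$. The twisted moments of $X_0$ then provide initial data for a linear system that solves \eqref{lax}.

\begin{prop}
For small $s$, the solution $X(s)$ is given by \eqref{closed}, and its factorization parameters, when they exist, by \eqref{params}. Here the matrices \eqref{Y} are formed from
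\[
g_{ij}^{(a)}(s)=\sum_{b\ge0}\frac{(-s)^b}{b!}\,g_{ij}^{(a+kb)},
\]
which satisfy $\dot g_{ij}^{(a)}=-g_{ij}^{(a+k)}$.
\end{prop}

\begin{proof}
Let $(\Phi,\Psi)$ be the frame for $X_0$ constructed in the proof of Theorem \ref{main}. Its first component is unipotent. Then $(\Phi b_+^{-1},b_-^{-1}\Psi)$ is a frame for $X(s)$, again with unipotent first component. For this frame,
\[
Y=\Phi\exp(-sX_0^k)\Psi,\qquad Y'=\Phi X_0\exp(-sX_0^k)\Psi .
\]
It remains to apply Proposition \ref{ansatz}.
\end{proof}

\subsection{}
The generalized B\"acklund--Darboux transformations of \cite{GSV} relate different Coxeter cells. They extend to our setting as follows.

\begin{cor}
Let $u,u',v,v'$ be $p$-Coxeter. Suppose that $u'$ is $W_p$-conjugate to $u$ and that $v'$ is $W_p$-conjugate to $v$. Then there is a birational map $G^{u,v}\dashrightarrow G^{u',v'}$ that preserves the Weyl function. The induced map on $\TT_p$-orbits is unique and intertwines the flows \eqref{lax}. It is computed by permuting the rows and columns of $Y$ and $Y'$ according to \eqref{Y} and then applying \eqref{closed}.
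\end{cor}

\begin{proof}
By Lemma \ref{sort}, shifts take $u$ and $u'$ to the same sorted permutation, and by minimality they all preserve the length. The same holds for $v^{-1}$ and $v'^{-1}$. So Lemma \ref{shift} and its transpose give the map, and Theorem \ref{class} gives uniqueness.

The matrices $K_i$ for $u$ and for $u'$ differ only in the order of the last $n-p$ columns, and similarly for the rows of $O_j$. Hence the twisted moments \eqref{twist} are the same for both cells.

Finally, put $\hat h_a(s)=J^TX_0^a\exp(sX_0^k)J$, and let $\beta_\pm$ be the leading $p\times p$ blocks of $b_\pm$. The moments of $X(s)$ equal $\beta_-^{-1}\hat h_a(s)\beta_+^{-1}$, and $\beta_-\beta_+=\hat h_0(s)$. They therefore depend only on the moments of $X_0$.
\end{proof}

\section{Conclusion}

Every non-Abelian double Bruhat cell has a smallest square corner of the resolvent that determines its elements. Its size is the least $p$ for which both $u$ and $v$ are $p$-Coxeter, and Theorem \ref{main} recovers the matrix from it.

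Several questions are left open. For rectangular corners we have only a sufficient condition. We have not considered Poisson structures, so we make no claim of Liouville integrability for $p>1$, and the question in \cite{Ge} about compatible brackets on matrix Weyl functions is not addressed. It would also be interesting to know whether the quasideterminants $\Delta_{r,k}$, taken over all schemes and all $p$-Coxeter pairs in two fixed $W_p$-conjugacy classes, fit into a single noncommutative cluster structure, as their scalar counterparts do for $p=1$ in \cite{GSV}.

\begin{thebibliography}{99}

\bibitem{BR} A.~Berenstein and V.~Retakh, \emph{Noncommutative double Bruhat cells and their factorizations}, Int. Math. Res. Not. (2005), no.~8, 477--516.

\bibitem{Be} Yu.~M.~Berezanskii, \emph{Expansions in Eigenfunctions of Selfadjoint Operators}, Amer. Math. Soc., Providence, RI, 1968.

\bibitem{BFM1} A.~Branquinho, A.~Foulqui\'e-Moreno and M.~Ma\~nas, \emph{Spectral theory for bounded banded matrices with positive bidiagonal factorization and mixed multiple orthogonal polynomials}, arXiv:2212.10235.

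\bibitem{BFM2} A.~Branquinho, A.~Foulqui\'e-Moreno and M.~Ma\~nas, \emph{Bidiagonal factorization of banded recursion matrices for mixed-type multiple orthogonal polynomials}, arXiv:2603.21345.

\bibitem{FG} L.~Faybusovich and M.~Gekhtman, \emph{Inverse moment problem for elementary co-adjoint orbits}, Inverse Problems \textbf{17} (2001), 1295--1306.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999), 335--380.

\bibitem{Ge} M.~Gekhtman, \emph{Inverse moment problem for non-Abelian Coxeter double Bruhat cells}, Methods Funct. Anal. Topology \textbf{22} (2016), 117--136; arXiv:1609.01555.

\bibitem{GK} M.~Gekhtman and O.~Korovnichenko, \emph{Matrix Weyl functions and non-Abelian Coxeter--Toda lattices}, in: Notions of Positivity and the Geometry of Polynomials, Birkh\"auser, Basel, 2011.

\bibitem{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{Generalized B\"acklund--Darboux transformations for Coxeter--Toda flows from a cluster algebra perspective}, Acta Math. \textbf{206} (2011), 245--310.

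\bibitem{GGRW} I.~Gelfand, S.~Gelfand, V.~Retakh and R.~L.~Wilson, \emph{Quasideterminants}, Adv. Math. \textbf{193} (2005), 56--141.

\bibitem{He} X.~He, \emph{Minimal length elements in some double cosets of Coxeter groups}, Adv. Math. \textbf{215} (2007), 469--503.

\bibitem{HL} X.~He and G.~Lusztig, \emph{A generalization of Steinberg's cross section}, J. Amer. Math. Soc. \textbf{25} (2012), 739--757.

\bibitem{HK} B.~L.~Ho and R.~E.~Kalman, \emph{Effective construction of linear state-variable models from input/output functions}, Regelungstechnik \textbf{14} (1966), 545--548.

\bibitem{Lue} D.~G.~Luenberger, \emph{Canonical forms for linear multivariable systems}, IEEE Trans. Automat. Control \textbf{12} (1967), 290--293.

\bibitem{Lu} G.~Lusztig, \emph{Parabolic character sheaves, I}, Mosc. Math. J. \textbf{4} (2004), 153--179.

\bibitem{Mo} J.~Moser, \emph{Finitely many mass points on the line under the influence of an exponential potential---an integrable system}, Lecture Notes in Phys. \textbf{38}, Springer, Berlin, 1975, 467--497.

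\bibitem{MS} G.~Muller and D.~E.~Speyer, \emph{The twist for positroid varieties}, Proc. Lond. Math. Soc. \textbf{115} (2017), 1014--1071.

\bibitem{Sy} W.~W.~Symes, \emph{The QR algorithm and scattering for the finite nonperiodic Toda lattice}, Physica D \textbf{4} (1982), 275--280.

\end{thebibliography}

\end{document}
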